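\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\inv}{^{-1}}
\newcommand{\git}{/\!/}
\newcommand{\Mss}{M^{\mathrm{ss}}}
\newcommand{\reg}{^{\mathrm{reg}}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

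\title{Holomorphic Curves in Singular Symplectic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for a Hamiltonian action on a K\"ahler manifold the problem
of lifting holomorphic curves from the symplectic quotient is decided by
the strata of real codimension two. If there is no obstruction along
these strata, then every open curve in the analytically smooth part of
the quotient lifts, whatever deeper strata it meets and with no passage
to a branched cover. For linear actions of semisimple groups there is
never an obstruction, and we determine exactly which curves lift. As a
consequence we characterize the smooth points of these quotients. We
also exhibit a symplectic quotient which is a topological manifold but
not a complex orbifold.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of reduction consists in comparing objects on a
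symplectic quotient $M_0=\Phi\inv(0)/K$ with objects on the original
manifold $M$. If the compact group $K$ does not act freely, the
comparison has to be made across singularities. Sjamaar and Lerman
proved that $M_0$ is then stratified by symplectic manifolds \cite{SL},
and Lerman and Willett identified the link of every stratum as a contact
quotient of a standard sphere \cite{LW}. Suppose that $M$ is K\"ahler and
that the action extends to the complexified group $G$. Then Heinzner and
Loose and, independently, Sjamaar showed that $M_0$ is a normal complex
space, and that it is the quotient $\pi:\Mss\to M_0$ of the open set of
semistable points by $G$ \cite{HL,Sj}. The set $M_0\reg$ of smooth points
of this complex space may be much larger than the open stratum. For the
adjoint representation of $G$, for instance, it is all of $M_0$.

This paper makes the comparison for holomorphic curves. If the action on
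$\Phi\inv(0)$ is free, $\pi$ is a principal bundle and curves in $M_0$
lift to gauged curves in $M$. This is the starting point for computing
Gromov--Witten and Floer invariants of quotients
\cite{GS,W,Ki}. At a singular stratum the fibers of $\pi$ may jump in
dimension, and $\pi$ may fail to be a submersion at every point of a
fiber, even over a smooth point of $M_0$. The general theorems known in
this situation lift a curve only after it has been replaced by a branched
cover \cite{LMR,AHH}. Lifts of the curve itself are known for special
quotients: those with a section, such as the adjoint quotient \cite{Ko},
moduli of vector bundles \cite{La}, and certain models of curves of genus
one \cite{CFS}. For finite groups the obstructions are described in
\cite{KLMR}.

One obstruction is easy to see. Call a stratum $S$ of real codimension
two {\bf simple} if $\pi$ is a submersion at some point of $\pi\inv(S)$.
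If $S$ is not simple, no curve transverse to $S$ can be lifted. Our first
result is that the deeper strata contribute no further obstruction:

\begin{theorema}\label{theoremA}
Let a compact connected Lie group $K$ act in a Hamiltonian fashion on a
K\"ahler manifold $M$, and suppose that the action extends to a
holomorphic action of the complexification $G$. The following are
equivalent.
\begin{enumerate}
\item Every stratum of $M_0$ of real codimension two is simple.
\item Every tangent vector to $M_0\reg$ is the image under $d\pi$ of a
tangent vector to $\Mss$.
\item For every non-compact Riemann surface $\Sigma$ and every
holomorphic map $\gamma:\Sigma\to M_0\reg$ there is a holomorphic map
$v:\Sigma\to\Mss$ with $\pi\circ v=\gamma$.
\end{enumerate}
Suppose that these conditions hold, that $\Sigma$ is compact, and that
the isotropy groups in $\Phi\inv(0)$ over a general point of a
holomorphic curve $\gamma:\Sigma\to M_0\reg$ are connected. Then $\gamma$
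lifts to a holomorphic section of $P\times_G\Mss$ for some holomorphic
principal $G$-bundle $P\to\Sigma$.
\end{theorema}

No hypothesis is made on the dimension of the fibers of $\pi$, on the
existence of stable points, or on the position of $\gamma$ relative to
the strata. The statement is special to curves: it fails for maps from
higher dimensional manifolds (Example~\ref{ex_so3}).

The second result solves the lifting problem for all representations of
semisimple groups, including curves which pass through the singular
points of the complex space. It also singles out the smooth quotients.

\begin{theorema}\label{theoremB}
Let $V$ be a unitary representation of a compact connected semisimple Lie
group $K$. Let $p_1,\dots,p_r$ be a minimal system of homogeneous
generators of $\C[V]^G$, identify $V_0$ with the image of
$p=(p_1,\dots,p_r):V\to\C^r$, and let $\cN=p\inv(0)$ be the null cone.
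\begin{enumerate}
\item A holomorphic map from a non-compact Riemann surface to $V_0$ lifts
to $V$ if and only if near each point it is a uniform limit of
holomorphic maps into $V_0\reg$.
\item The following are equivalent:
\begin{enumerate}
\item $V_0$ is smooth, that is, $\C[V]^G$ is a polynomial ring;
\item every holomorphic map from a non-compact Riemann surface to $\C^r$
has the form $p\circ v$ with $v$ holomorphic;
\item the map $\cN\times V\to\C^r$, $(v,w)\mapsto dp_v(w)$, is onto.
\end{enumerate}
\end{enumerate}
\end{theorema}

Among the consequences are the lifting of discs to discs with boundary on
$\Phi\inv(0)$, a semistable reduction theorem without base change, and a
criterion for the existence of Weierstrass sections.

One may ask whether smoothness can be read off from the link instead. In
real dimension four a point whose link is a sphere is smooth, by a
theorem of Mumford \cite{Mu}. In real dimension six such a point need not
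even be an orbifold point:

\begin{theorema}\label{theoremC}
There is a unitary representation of $\SU(2)\times\Z/4$ on $\C^6$ whose
symplectic quotient is homeomorphic to $\R^6$, and whose contact quotient
$S^{11}\git(\SU(2)\times\Z/4)$ is homeomorphic to $S^5$, although at the
vertex the complex space is neither smooth nor the quotient of a smooth
germ by a finite group.
\end{theorema}

We do not know whether there is such an example for a representation of a
connected semisimple group.

The paper is organized as follows.
\begin{enumerate}
\item We recall the local structure of K\"ahler quotients and three
classical facts from complex analysis and invariant theory.

\item We deduce Theorems~\ref{theoremA} and \ref{theoremB}, and their
consequences, from two propositions. The idea is to move a curve until it
meets only strata of real codimension at most two, to lift it there, and
to move it back. For finite groups this is the purity lemma of
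\cite[Lemma~2.4.1]{AV}. For groups of positive dimension the lifts may
escape to infinity along the orbits.

\item We prove the first proposition, which prevents this escape. A
holomorphic change of gauge brings the boundary of a lifted disc close to
the zero level of the moment map, and the maximum principle then controls
the interior. This use of gauge transformations goes back to Donaldson
\cite{D}; see \cite{W} for discs in smooth quotients.

\item We prove the second proposition, which assembles local lifts into
a global one.

\item The last section contains the example of Theorem~\ref{theoremC}.
\end{enumerate}

\subsection*{A note on notation}
Except in the last section, $K$ is a compact connected Lie group, $\fk$
is its Lie algebra and $G$ is its complexification. Isotropy groups need
not be connected. Riemann surfaces are connected, and $\D$ is the open
unit disc. From now on dimension and codimension are complex unless we
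say otherwise. For an affine variety $X$ with an action of a reductive
group $H$ we write $X\git H$ for the affine variety whose coordinate ring
is $\C[X]^H$. If $X$ is a representation, the image of the origin is the
{\bf vertex} of $X\git H$. All quotient maps are denoted by $\pi$.

\section{Preliminaries}

\subsection{K\"ahler quotients and their strata}
Let $M$ be as in Theorem~\ref{theoremA}, with equivariant moment map
$\Phi:M\to\fk^*$. A point of $M$ is {\bf semistable} if the closure of
its $G$-orbit meets $\Phi\inv(0)$. We use the following form of the
holomorphic slice theorem.

\begin{theorem}[\cite{HL,Sj}]\label{slice}
The set $\Mss$ is open. The quotient $M_0=\Phi\inv(0)/K$ is a normal
complex space, and the orbit map of $\Phi\inv(0)$ extends to a
$G$-invariant holomorphic map $\pi:\Mss\to M_0$. Each fiber of $\pi$
contains exactly one closed orbit, namely the orbit that meets
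$\Phi\inv(0)$.

Let $x\in\Phi\inv(0)$. Then $H=G_x$ is the complexification of $K_x$. Put
$$
N=T_xM/T_x(G\cdot x),\qquad X=G\times_HN .
$$
There are a neighborhood $U$ of $\pi(x)$ in $M_0$, a neighborhood $U'$ of
the vertex in $X\git G=N\git H$, and a $G$-equivariant biholomorphism
$\pi\inv(U)\to\pi\inv(U')$ which sends $x$ to $[1,0]$ and induces a
biholomorphism $U\to U'$.
\end{theorem}

The {\bf strata} of $M_0$ are the connected components of the sets on
which the conjugacy class of $H$ is constant. They are the strata of
\cite{SL,LW}, and in the model $N\git H$ they are the strata of Luna
\cite{Lu}. In particular they are complex manifolds, they form a locally
finite family, and for each stratum $S$ both $\bar S$ and
$\bar S\smallsetminus S$ are analytic sets which are unions of strata.

Write $N=N^H\oplus N'$ as a representation of $H$. Then
$N\git H=N^H\times(N'\git H)$, the stratum $S$ through the vertex is
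$N^H$, and the quotient map is
\begin{equation}\label{model}
\pi([g,(a,b)])=(a,\pi(b)),\qquad a\in N^H,\ b\in N'.
\end{equation}
The closed orbits over $S$ are those with $b=0$. We read off the
following facts.

\begin{remark}\label{rm_bundle}
The union of the closed orbits over a stratum $S$ is closed in
$\pi\inv(S)$. It is a holomorphic fiber bundle over $S$, and locally on
$S$ it is $G$-equivariantly isomorphic to $S\times G/H$.
\end{remark}

\begin{remark}\label{rm_simple}
If $S$ is open, then $N'\git H$ is a point and $\pi$ is a submersion over
$S$. If $S$ has codimension one, then $N'\git H$ is a normal cone of
dimension one, so $\C[N']^H=\C[f]$ for a homogeneous polynomial $f$. Thus
$S\subset M_0\reg$. By \eqref{model}, at every point over $S$ the image
of $d\pi$ contains the tangent space of $S$, and $\pi$ is a submersion at
$[g,(a,b)]$ if and only if $df_b\neq0$. Hence $S$ is simple if and only
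if $f$ has an irreducible factor of multiplicity one. Since $S$ is
connected, there is in that case a submersive point over \emph{every}
point of $S$.
\end{remark}

\begin{example}
For the circle acting on $\C^2$ with weights $(2,-3)$ we have $M_0=\C$
and $f=x^3y^2$. The vertex is not simple, and the curve $\gamma(t)=t$
does not lift.
\end{example}

\begin{example}\label{ex_so3}
Let $\SO(3)$ act on pairs of vectors in $\C^3$. The quotient map sends a
pair to its Gram matrix, and $V_0$ is the space $\C^3$ of quadratic forms
$Q$ in two variables. The null cone consists of the pairs $(au,bu)$ with
$u$ isotropic. At such a point, if it is nonzero, the image of $d\pi$ is
the plane $\{Q\mid Q(b,-a)=0\}$. So $\pi$ is a submersion at no point of
the null cone (cf.\ \cite{KS}), and the identity map of $V_0$ has no lift
near the vertex. However, these planes fill $\C^3$, and by
Theorem~\ref{theoremB} every curve lifts.
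\end{example}

Let $\gamma:\Sigma\to M_0$ be a holomorphic map from a Riemann surface.
Some stratum $S$ has an uncountable preimage. Since $\bar S$ and
$\bar S\smallsetminus S$ are analytic, it follows that
$\gamma(\Sigma)\subset\bar S$ and that $\gamma(t)\in S$ for all $t$
outside a closed discrete set. We call $S$ the {\bf generic stratum} of
$\gamma$.

\begin{definition}
A {\bf lift} of $\gamma$ is a holomorphic map $v:\Sigma\to\Mss$ with
$\pi\circ v=\gamma$. It is {\bf polystable} if the orbit $G\cdot v(t)$ is
closed in $\Mss$ for all $t$ outside a closed discrete set. We say that
$\gamma$ is {\bf locally liftable} if it has a lift near each point of
$\Sigma$.
\end{definition}

\subsection{Minimal vectors, loops and sections}
Every smooth affine $G$-variety $X$ can be embedded as a closed invariant
subvariety in a unitary representation $W$ of $K$, and we always fix such
an embedding. With the restriction of the quadratic moment map, $X$ is
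then a manifold of the kind considered above. All of its points are
semistable, and its symplectic quotient is $Z=X\git G$. For $z\in Z$ put
$$
\|z\|=\inf\{\,|x|\mid x\in\pi\inv(z)\}.
$$

\begin{theorem}[Kempf--Ness \cite{KN}; see also \cite{Sc}]\label{kn}
The infimum is attained. The points at which it is attained are the zeros
of the moment map in $\pi\inv(z)$, and they lie on the closed orbit. The
function $\|\cdot\|$ is continuous on $Z$, and
$\inf_{g\in G}|g\cdot x|=\|\pi(x)\|$ for all $x\in X$.
\end{theorem}

The second fact is the Iwasawa decomposition of the loop group.

\begin{theorem}[{\cite[Chapter~8]{PS}}]\label{iwasawa}
Every smooth loop $g:\partial\D\to G$ is a product $g=kh$, where $k$ is a
smooth loop in $K$ and $h$ extends to a smooth map $\bar\D\to G$ which is
holomorphic in $\D$.
\end{theorem}

The third is the Oka--Grauert principle.

\begin{theorem}[\cite{Gra}; see {\cite[Chapter~5]{F}}]\label{oka}
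Consider a holomorphic fiber bundle over a non-compact Riemann surface
whose fiber is a homogeneous space of a complex Lie group. Then every
continuous section is homotopic to a holomorphic section.
\end{theorem}

A non-compact surface has the homotopy type of a graph. So a continuous
section exists whenever the fiber is connected. In particular every
holomorphic principal $G$-bundle over such a surface is trivial.

\section{Proof of the main results}

The proof of Theorems~\ref{theoremA} and \ref{theoremB} rests on two
propositions. The first says that a limit of liftable discs is liftable.
Nothing is assumed about the convergence of the lifts themselves.

\begin{proposition}\label{limit}
Let $X$ be a smooth affine $G$-variety and $Z=X\git G$. Let $\gamma$ and
$\gamma_1,\gamma_2,\dots$ be holomorphic maps into $Z$, each defined on a
disc containing $\bar\D$, such that $\gamma_j\to\gamma$ uniformly on
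$\bar\D$. Suppose that every $\gamma_j$ has a lift on a neighborhood of
$\bar\D$. Then $\gamma$ has a polystable lift $v$ on $\D$ with
$$
\sup_\D|v|\le\max_{\partial\D}\|\gamma\| .
$$
\end{proposition}

The second says that polystable lifts can be glued.

\begin{proposition}\label{glue}
Let $\gamma:\Sigma\to M_0$ be a holomorphic map with generic stratum $S$,
which has a polystable lift near each point of $\Sigma$.
\begin{enumerate}
\item If $\Sigma$ is not compact, then $\gamma$ has a lift $v$ on all of
$\Sigma$, and $G\cdot v(t)$ is closed whenever $\gamma(t)\in S$.
\item If $\Sigma$ is compact and the isotropy groups of the closed orbits
over $S$ are connected, then $\gamma$ lifts to a holomorphic section of
$P\times_G\Mss$ for some holomorphic principal $G$-bundle $P\to\Sigma$.
\end{enumerate}
\end{proposition}

These propositions are proved in Sections~\ref{sec_limit} and
\ref{sec_glue}. Together they show that \emph{local} liftability is a
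closed condition:

\begin{lemma}\label{closed}
Let $X$ be a smooth affine $G$-variety. Let $\gamma$ be a holomorphic map
from a disc to $X\git G$ which is a uniform limit of locally liftable
holomorphic maps $\gamma_j$. Then $\gamma$ has a polystable lift near the
center of the disc.
\end{lemma}

\begin{proof}
We may take the disc to be $2\D$. Fix $j$. Near any point of $2\D$ we
apply Proposition~\ref{limit}, on a small disc, to the constant sequence
$\gamma_j,\gamma_j,\dots$, and obtain a polystable lift of $\gamma_j$
near that point. By Proposition~\ref{glue}, $\gamma_j$ has a lift on all
of $2\D$. Now apply Proposition~\ref{limit} to the sequence
$\gamma_1,\gamma_2,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremA}]
Every tangent vector to $M_0\reg$ is the velocity of a holomorphic disc,
so (3) implies (2). Assume (2), and let $S$ be a stratum of codimension
one. A vector transverse to $S$ lies in the image of $d\pi_x$ for some
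$x$. By Remark~\ref{rm_simple} this image also contains the tangent space
of $S$. Hence $S$ is simple, and (2) implies (1).

Assume (1), and let $\gamma:\Sigma\to M_0\reg$ be holomorphic. By
Proposition~\ref{glue}, both (3) and the assertion about compact curves
will follow once we find a polystable lift near an arbitrary point
$t_0\in\Sigma$.

Apply Theorem~\ref{slice} at a point over $\gamma(t_0)$. It allows us to
replace $\Mss$ by the smooth affine variety $X=G\times_HN$, and $M_0$ by
$Z=N\git H$. The strata of $Z$ are invariant under the scaling of $N$, so
each of them meets $U'$. Therefore all strata of $Z$ of codimension one
are simple. The variety $Z$ is smooth at the vertex and its coordinate
ring is positively graded, so $Z\cong\C^n$.

Let $B\subset\C^n$ be the union of the strata of codimension at least
two. By Remark~\ref{rm_simple}, over every point of
$\C^n\smallsetminus B$ there is a point at which $\pi$ is a submersion.
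By the implicit function theorem, every holomorphic curve in
$\C^n\smallsetminus B$ is locally liftable.

Let $\Delta$ be a small disc about $t_0$. The set
$$
\{\,b-\gamma(t)\mid b\in B,\ t\in\Delta\}\subset\C^n
$$
is a finite union of smooth images of manifolds of real dimension at most
$2n-2$. So it has measure zero, and we can choose a sequence $z_j\to0$ in
its complement. The curves $\gamma_j=\gamma+z_j$ miss $B$ and converge
uniformly to $\gamma$ on $\Delta$. Lemma~\ref{closed} gives the required
polystable lift.
\end{proof}

The same lemma takes care of curves which meet the singular points.

\begin{theorem}\label{general}
Suppose that the conditions of Theorem~\ref{theoremA} hold, and let
$\gamma$ be a holomorphic map from a non-compact Riemann surface to
$M_0$. If near each point $\gamma$ is a uniform limit of holomorphic maps
into $M_0\reg$, then $\gamma$ has a lift. The converse holds if
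$\pi\inv(M_0\smallsetminus M_0\reg)$ has codimension at least two in
$\Mss$.
\end{theorem}

\begin{proof}
On a sufficiently small disc, $\gamma$ and all but finitely many of the
approximating maps take values in one of the neighborhoods $U$ of
Theorem~\ref{slice}. The approximating maps lift by
Theorem~\ref{theoremA}. So Lemma~\ref{closed} and Proposition~\ref{glue}
show that $\gamma$ lifts.

Conversely, let $v$ be a lift, and work in a coordinate chart on $\Mss$.
By the measure argument just used, there are vectors $w_j\to0$ such that
$v+w_j$ misses the given set of codimension at least two on a small disc.
The maps $\pi\circ(v+w_j)$ take values in $M_0\reg$ and converge to
$\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremB}]
The group $G$ is connected and has no nontrivial characters. Hence every
irreducible factor in $\C[V]$ of an invariant polynomial is invariant,
and every irreducible invariant hypersurface in $V$ is defined by an
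invariant polynomial. In particular $\C[V]^G$ is factorial, and its prime
elements remain prime in $\C[V]$.

Let $S\subset V_0$ be a stratum of codimension one. Its closure is the
zero set of a prime element $q\in\C[V]^G$. The hypersurface
$\{q=0\}\subset V$ is reduced and irreducible, and $\pi\inv(S)$ is a
non-empty Zariski open subset of it. So $dq_v\ne0$ at some point
$v\in\pi\inv(S)$. The image of $d\pi_v$ is therefore not contained in the
tangent space of $S$, and $S$ is simple by Remark~\ref{rm_simple}.

Suppose that $\pi\inv(V_0\smallsetminus V_0\reg)$ contains an irreducible
hypersurface. This hypersurface is invariant, so it is the zero set of an
invariant $q$. Its image is the hypersurface $\{q=0\}$ in $V_0$, which
then consists of singular points. This is impossible because $V_0$ is
normal. Part (1) now follows from Theorem~\ref{general}.

If (a) holds, then $V_0=V_0\reg=\C^r$, and (b) follows from (1). If (b)
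holds, lift the line $t\mapsto tc$, where $c\in\C^r$, to a curve $v$.
Then $v(0)\in\cN$ and $dp_{v(0)}(v'(0))=c$, which proves (c). Finally,
$dp_v(w)$ is the velocity at the vertex of the curve
$t\mapsto p(v+tw)$, so for $v\in\cN$ it lies in the tangent cone of
$V_0$. This cone has the same dimension as $V_0$. Thus (c) implies
$\dim V_0=r$, which is (a).
\end{proof}

We close the section with three consequences. The first is the form of
the theorem suited to Lagrangian boundary conditions.

\begin{corollary}\label{discs}
Suppose that the conditions of Theorem~\ref{theoremA} hold. Let $\gamma$
be a holomorphic map from a neighborhood of $\bar\D$ to $M_0\reg$ such
that $\gamma(\partial\D)$ lies in a single stratum. Then $\gamma$ has a
lift on $\D$ which is smooth up to the boundary and maps $\partial\D$
into $\Phi\inv(0)$.
\end{corollary}

\begin{proof}
The stratum in question is the generic stratum $S$. The proof of
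Theorem~\ref{theoremA} and Proposition~\ref{glue} give a lift $v$ near
$\bar\D$ with closed orbits along $\partial\D$. These orbits form a
bundle over $\partial\D$ with fiber $G/H$, and their intersections with
$\Phi\inv(0)$ form a smooth subbundle with fiber $K/K_x$. The inclusion
$K/K_x\to G/H$ is a homotopy equivalence. So $v|_{\partial\D}$ is
smoothly homotopic to a section of the subbundle. Lifting the homotopy to
$G$, we find a smooth loop $g$ with $g\cdot v\in\Phi\inv(0)$ on
$\partial\D$. Write $g=kh$ as in Theorem~\ref{iwasawa}. Then $h\cdot v$
is the required lift.
\end{proof}

\begin{corollary}\label{formal}
Let $X$ be a smooth affine $G$-variety such that all strata of
codimension one in $Z=X\git G$ are simple. Then every
$\C[[t]]$-point of $Z\reg$ lifts to a $\C[[t]]$-point of $X$. In
particular, if $G$ is semisimple and $\C[V]^G$ is a polynomial ring, then
$p:V(\C[[t]])\to\C[[t]]^r$ is onto.
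\end{corollary}

\begin{proof}
For every $m$ the given formal arc agrees modulo $t^m$ with a holomorphic
arc in $Z\reg$, and the latter lifts by Theorem~\ref{theoremA}. So the
polynomial equations over $\C[[t]]$ that describe a lift are solvable
modulo every power of $t$. By Greenberg's theorem \cite{Gre} such a
system is solvable in $\C[[t]]$.
\end{proof}

\begin{remark}
Consider a smooth algebraic stack of finite type over $\C$ with affine
diagonal and a good moduli space. \'Etale locally on the moduli space it
has the form $[X/H]$ with $X$ smooth affine and $H$ reductive \cite{AHR}.
Embedding $H$ in some $\GL_m$ and inducing, we may take the group to be
connected. Corollary~\ref{formal} therefore applies to all such stacks:
if the strata of codimension one are simple, then semistable reduction
over the smooth locus of the moduli space requires no base change.
\end{remark}

A {\bf Weierstrass section} of a representation $V$ is an affine subspace
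which $\pi$ maps isomorphically onto $V\git G$.

\begin{corollary}\label{section}
Let $V$ be a representation of a connected reductive group $G$ such that
$\C[V]^G$ is a polynomial ring and the null cone contains finitely many
orbits. Then $V$ has a Weierstrass section if and only if all strata of
codimension one are simple.
\end{corollary}

\begin{proof}
The condition is clearly necessary. If it holds, then by
Theorem~\ref{theoremA} the tangent space at the vertex is the union of
the images of the maps $d\pi_v$, $v\in\cN$. The image depends only on the
orbit of $v$, and a vector space is not a finite union of proper
subspaces. So $d\pi_v$ is onto for some $v\in\cN$.

Scaling permutes the finitely many orbits in $\cN$, and hence preserves
each of them. Consequently there are a homomorphism $\lambda:\C^*\to G$
and an integer $m>0$ such that $\rho(s)=s^m\lambda(s)$ fixes $v$. The map
$\pi$ intertwines $\rho(s)$ with the action of $s^m$ on $V\git G$, which
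has positive weights. Choose a $\rho$-invariant complement $L$ to
$\ker d\pi_v$. The weights of $\rho$ on $L$ are then positive, and
$\pi:v+L\to V\git G$ is an equivariant map of affine spaces whose
differential at the fixed point is invertible. By the graded Nakayama
lemma it is an isomorphism.
\end{proof}

For semisimple $G$ the conclusion was known; see \cite{Pa} and
\cite[Section~4]{KS}. For the representations attached to gradings of
semisimple Lie algebras, where $G$ may have a central torus, the
existence of sections was established by a case analysis completed in
\cite{RLYG}. Corollary~\ref{section} reduces that problem, uniformly, to
slice representations with a single basic invariant.

\section{Limits of holomorphic discs}\label{sec_limit}

Throughout this section $X\subset W$ is a smooth affine $G$-variety and
$Z=X\git G$. The main tool in the proof of Proposition~\ref{limit} is the
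following lemma. It changes a lifted disc, by a holomorphic gauge
transformation, into one whose boundary nearly minimizes the norm in each
fiber.

\begin{lemma}\label{gauge}
Let $v$ be a holomorphic map from a neighborhood of $\bar\D$ to $X$, and
let $\epsilon>0$. There is a continuous map $h:\bar\D\to G$, holomorphic
in $\D$, such that
$$
|h(t)\cdot v(t)|<\|\pi(v(t))\|+\epsilon
\qquad\text{for all }t\in\partial\D .
$$
\end{lemma}

\begin{proof}
The norm is $K$-invariant, so for $t\in\partial\D$ we may define
$$
C_t=\{\,Kg\in K\backslash G\ \mid\
|g\cdot v(t)|<\|\pi(v(t))\|+\epsilon\,\}.
$$
By Theorem~\ref{kn} the set $C_t$ is non-empty, and a point of $C_{t_0}$
belongs to $C_t$ for all $t$ near $t_0$.

By the polar decomposition $G=K\exp(i\fk)$, any two points of
$K\backslash G$ are joined by a path $s\mapsto K\exp(is\xi)g$,
$0\le s\le1$, with $\xi\in\fk$. Since $i\xi$ acts on $W$ as a Hermitian
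operator, the function $s\mapsto|\exp(is\xi)g\cdot v(t)|^2$ is a sum of
real exponentials with non-negative coefficients. So it is convex. It
follows that if the endpoints of the path lie in $C_t$, then so does the
whole path.

Divide $\partial\D$ into consecutive closed arcs $I_1,\dots,I_m$ so short
that for each $a$ there is a point $y_a$ which lies in $C_t$ for all $t$
in a neighborhood of $I_a$. Indices are taken modulo $m$. Define a loop
$\sigma$ in $K\backslash G$ as follows. On $I_a$ it equals $y_a$, except
on very small intervals about the endpoints. On the small interval about
the common endpoint of $I_a$ and $I_{a+1}$ it runs from $y_a$ to
$y_{a+1}$ along a path of the above kind, with a smooth parametrization
that is constant near both ends. Then $\sigma$ is smooth and
$\sigma(t)\in C_t$ for all $t$.

The map $\xi\mapsto K\exp(i\xi)$ is a diffeomorphism from $\fk$ to
$K\backslash G$. Hence $\sigma(t)=Kg(t)$ for a smooth loop $g$ in $G$.
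Write $g=kh$ as in Theorem~\ref{iwasawa}. On $\partial\D$ we have
$Kh(t)=\sigma(t)\in C_t$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
Let $v_j$ be a lift of $\gamma_j$. Apply Lemma~\ref{gauge} to $v_j$ with
$\epsilon=1/j$, and put $w_j=h_j\cdot v_j$. Then $w_j:\bar\D\to X$ is
continuous, it is holomorphic in $\D$, it satisfies
$\pi\circ w_j=\gamma_j$, and
\begin{equation}\label{bound}
|w_j(t)|<\|\gamma_j(t)\|+1/j\qquad\text{for }t\in\partial\D .
\end{equation}
The right hand side converges uniformly to $\|\gamma(t)\|$. By the
maximum principle the maps $w_j$ are uniformly bounded on $\bar\D$. By
Montel's theorem a subsequence converges, uniformly on compact subsets of
$\D$, to a holomorphic map $v:\D\to W$. Since $X$ is closed in $W$ and
$\pi$ is continuous, $v$ is a lift of $\gamma$. The bound on $|v|$
follows from \eqref{bound}.

It remains to prove that $v$ is polystable. Let $S$ be the generic
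stratum of $\gamma$, and put
$$
Y=\pi\inv(\bar S\smallsetminus S)\ \cup\
\{\,x\in\pi\inv(S)\mid G\cdot x\text{ is closed}\}.
$$
The description of Remark~\ref{rm_bundle} is valid in the \'etale
topology by Luna's slice theorem \cite{Lu}. So the second set is Zariski
closed in $\pi\inv(S)$, and $Y$ is Zariski closed in $X$. Note that $Y$
contains every closed orbit over $\bar S$.

Let $f$ be a polynomial on $W$ which vanishes on $Y$. We claim that
\begin{equation}\label{vanish}
\max_{\partial\D}|f\circ w_j|\longrightarrow0 .
\end{equation}
If not, then after passing to a subsequence there are points
$t_j\in\partial\D$ such that $t_j\to t$, $w_j(t_j)\to x\in X$ and
$f(x)\neq0$. We have $\pi(x)=\gamma(t)\in\bar S$, and \eqref{bound} gives
$|x|\le\|\pi(x)\|$. By Theorem~\ref{kn} the orbit of $x$ is closed. Hence
$x\in Y$ and $f(x)=0$. This contradiction proves \eqref{vanish}.

By the maximum principle, \eqref{vanish} implies that $f\circ v=0$. As
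$f$ was arbitrary, $v$ takes values in $Y$. Thus $G\cdot v(t)$ is closed
whenever $\gamma(t)\in S$.
\end{proof}

\section{Gluing local lifts}\label{sec_glue}

This section contains the proof of Proposition~\ref{glue}. Two polystable
lifts of the same curve lie, at a general point, on the same orbit. They
need not be related by a single-valued gauge transformation on a
punctured disc, because the isotropy groups may be disconnected. We deal
with this by prescribing the homotopy class of the lift around each
puncture.

\begin{proof}[Proof of Proposition~\ref{glue}]
Let $D\subset\Sigma$ be the closed discrete set of points which $\gamma$
does not map to $S$. If $\Sigma$ is compact and $D$ is empty, add a point
to $D$. Then $\Sigma^\circ=\Sigma\smallsetminus D$ is a non-compact
Riemann surface. Put
$$
E=\{\,(t,x)\in\Sigma^\circ\times\Mss\ \mid\
\pi(x)=\gamma(t)\text{ and }G\cdot x\text{ is closed}\,\}.
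$$
By Remark~\ref{rm_bundle}, $E\to\Sigma^\circ$ is a holomorphic fiber
bundle, locally equivariantly trivial with fiber $G/H$. This fiber is
connected because $G$ is.

Choose a locally finite family of disjoint closed coordinate discs
$\Delta_a$ centered at the points $a\in D$. We take them so small that
$\gamma$ has a lift $v_a$ near $\Delta_a$ whose orbits are closed at all
points of $\Delta_a$ other than $a$. Let $\Delta_a^*$ be the interior of
$\Delta_a$ with the center removed. Then $v_a$ is a holomorphic section
of $E$ over $\Delta_a^*$.

We claim that there are a holomorphic section $v_0$ of $E$ over
$\Sigma^\circ$ and holomorphic maps $g_a:\Delta_a^*\to G$ such that
\begin{equation}\label{transition}
v_0=g_a\cdot v_a\qquad\text{on }\Delta_a^* .
\end{equation}
Given any holomorphic section $v_0$, consider
$$
T_a=\{\,(t,g)\in\Delta_a^*\times G\mid g\cdot v_a(t)=v_0(t)\,\}.
$$
In a local trivialization of $E$ we can write $v_0=\alpha H$ and
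$v_a=\beta H$ with holomorphic $G$-valued maps $\alpha$ and $\beta$. The
fiber of $T_a$ over $t$ is then $\alpha(t)H\beta(t)\inv$. So
$T_a\to\Delta_a^*$ is a holomorphic fiber bundle with fiber $H$. By
Theorem~\ref{oka}, the claim follows if $v_0$ can be chosen so that every
$T_a$ has a continuous section.

Suppose first that $H$ is connected. Then we may take for $v_0$ any
holomorphic section of $E$. Such a section, and continuous sections of
the bundles $T_a$, exist because the fibers are connected.

Now let $H$ be arbitrary and suppose that $\Sigma$ is not compact. The
complement $\Sigma'$ of the interiors of the discs $\Delta_a$ is a
connected non-compact surface with boundary. It therefore deformation
retracts onto a graph which contains its boundary. Since the fiber of $E$
is connected, the sections $v_a|_{\partial\Delta_a}$ extend to a
continuous section over this graph, and hence over $\Sigma'$. We obtain a
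continuous section of $E$ over $\Sigma^\circ$ which equals $v_a$ on each
$\Delta_a^*$. By Theorem~\ref{oka} it is homotopic to a holomorphic
section $v_0$. In particular $v_a$ and $v_0$ are homotopic as sections
over $\Delta_a^*$. The map
$$
G\times E\longrightarrow E\times_{\Sigma^\circ}E,\qquad
(g,e)\mapsto(e,g\cdot e),
$$
is a fiber bundle. Lifting the homotopy from $(v_a,v_a)$ to $(v_a,v_0)$,
starting at $(1,v_a)$, we get a continuous section of $T_a$. This proves
the claim in both cases of the proposition.

The maps $g_a$ are the transition functions of a holomorphic principal
$G$-bundle $P\to\Sigma$, relative to the cover by $\Sigma^\circ$ and the
interiors of the discs. There are no triple overlaps, so no cocycle
condition arises. Equation \eqref{transition} says that $v_0$ and the
$v_a$ define a holomorphic section of $P\times_G\Mss$ which covers
$\gamma$. This proves (2).

If $\Sigma$ is not compact, then $P$ is trivial. That is, there are
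holomorphic $G$-valued maps $b_0$ on $\Sigma^\circ$ and $b_a$ on the
interior of $\Delta_a$ with $b_0g_a=b_a$. The maps $b_0\cdot v_0$ and
$b_a\cdot v_a$ agree on the overlaps and define a lift $v$ of $\gamma$.
Its orbits are closed at all points of $\Sigma^\circ$. This proves (1).
\end{proof}

\section{A singular quotient which is a topological manifold}

\begin{proof}[Proof of Theorem~\ref{theoremC}]
Let $V\cong\C^6$ be the space of pairs $(F,u)$, where $F$ is a binary
cubic form and $u\in\C^2$, with the natural action of $\SU(2)$. The
invariants of $\SL_2(\C)$ on $V$ are the covariants of the binary cubic.
Classically \cite{O} they are generated by the value $A=F(u)$, the
Hessian $B$, the Jacobian covariant $C$ and the discriminant $\delta$.
Their bidegrees in $(F,u)$ are
$$
(1,3),\qquad(2,2),\qquad(3,3),\qquad(4,0),
$$
and with a suitable normalization the ideal of relations is generated by
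$$
\delta A^2=C^2+4B^3 .
$$
Let a generator of $\Z/4$ act by $(F,u)\mapsto(iF,-iu)$. It multiplies an
invariant of bidegree $(k,l)$ by $i^{k-l}$. So it changes the sign of $A$
and fixes $B$, $C$ and $\delta$. The invariants of
$\SL_2(\C)\times\Z/4$ are therefore generated by $\delta$, $A^2$, $B$ and
$C$. After a linear change of coordinates the quotient is the
hypersurface
$$
Z=\{z_0^2+z_1^2+z_2^2+z_3^3=0\}\subset\C^4 .
$$
It has an isolated singular point at the origin, and its link is
diffeomorphic to $S^5$ by a theorem of Brieskorn \cite{Br} (see also
\cite[\S9]{Mi}).

The Kempf--Ness homeomorphism $V_0\to Z$, which exists for disconnected
compact groups as well \cite{Sc}, intertwines the scaling of $V$ by
positive reals with a linear action on $\C^4$ with positive weights. The
contact quotient of the unit sphere and the link of $Z$ are thus both
homeomorphic to $(Z\smallsetminus\{0\})/\R_{>0}$. Hence the contact
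quotient is homeomorphic to $S^5$, and $V_0$, which is the open cone on
it \cite{LW}, is homeomorphic to $\R^6$.

Suppose that the germ of $Z$ at the origin were the quotient of a smooth
germ by a finite group. By \cite{Pr} it would be isomorphic to
$\C^3/\Gamma$, where $\Gamma$ is a finite linear group without
reflections. As the singularity is isolated, $\Gamma$ would act freely
away from the origin and would be the fundamental group of the link. So
$\Gamma$ would be trivial and $Z$ would be smooth, which it is not.
\end{proof}

\begin{remark}
The same quotient arises from the connected group
$\SU(2)\times\mathrm{U}(1)$, acting on the smooth affine variety
$\C^*\times_{\Z/4}V$.
\end{remark}

\end{document}
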